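\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{obs}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The firehose threshold for stellar sheets]
{The firehose threshold for self-gravitating stellar sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the bending (firehose) instability of a self-gravitating sheet of stars
for the Vlasov--Poisson system. For a class of vertical profiles containing the
isothermal, King and polytropic ones, and for horizontal velocities that are
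Maxwellian and at least as hot as the vertical ones, we obtain a sharp energy
principle. All unstable eigenvalues are real, their number is the Morse index of
an explicit quadratic form, and positivity of the form implies linear Landau
damping. We deduce that a single value of the horizontal velocity dispersion
separates the sheets that bend from those that are stable to bending at every
wavelength. For the isothermal sheet we prove that the critical ratio of vertical
to horizontal dispersion lies between $1/4$ and $1/3$. This establishes the
criterion proposed by Toomre in 1966, for which Araki computed the value $0.293$.
A moving kernel formula also justifies Toomre's dispersion relation for thin sheets.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the stability of flat stellar systems governed by the
gravitational Vlasov--Poisson system
\begin{equation}\label{VP}
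\begin{gathered}
\partial_tF+v\cdot\nabla_xF+w\,\partial_zF-\nabla_x\Phi\cdot\nabla_vF
-\partial_z\Phi\,\partial_wF=0,\\
\Delta_{x,z}\Phi=\int F\,dv\,dw .
\end{gathered}
\end{equation}
Here $x,v\in\R^2$ are the horizontal position and velocity, $z,w\in\R$ are the
vertical ones, and $4\pi G=1$. A \emph{stellar sheet} is a steady state
\begin{equation}\label{sheet}
F_0=\mu(E)M_\sigma(v),\qquad E=\tfrac12w^2+U(z),\qquad
M_\sigma(v)=\frac{e^{-|v|^2/2\sigma^2}}{2\pi\sigma^2},
\end{equation}
where $U''=\rho:=\int\mu(E)\,dw$ and $U(0)=U'(0)=0$. Its surface density is
$\Sigma=\int\rho\,dz$. The basic example is the isothermal sheet of Spitzer \cite{Sp},
\begin{equation}\label{iso}
\mu(E)=\sqrt{2/\pi}\,e^{-E},\qquad U=2\log\cosh z,\qquad\rho=2\sech^2z .
\end{equation}
Its vertical velocity dispersion is $1$. Every isothermal sheet, with vertical and
horizontal dispersions $\sigma_z$ and $\sigma_x$, reduces to \eqref{iso} by scaling,
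with $\sigma=\sigma_x/\sigma_z$.

Stars that run along a corrugated sheet exert a centrifugal force which increases
the corrugation, while gravity opposes it. For a sheet of zero thickness, Toomre
\cite{To} found that a corrugation of wave number $k$ evolves like $e^{\lambda t}$ with
\begin{equation}\label{toomre}
\lambda^2=\sigma^2k^2-\tfrac12\Sigma k ;
\end{equation}
see also Kulsrud, Mark and Caruso \cite{KMC} and Fridman and Polyachenko \cite{FP}.
He argued that thickness stabilizes the short waves, and estimated that no unstable
wavelength is left when $\sigma_z/\sigma_x$ exceeds about $0.30$. Araki \cite{Ar}
studied the sheet \eqref{iso} numerically and obtained the critical ratio $0.293$.
This \emph{firehose criterion} is a standard tool of galactic dynamics. It is invoked
to explain the buckling of bars and the absence of very flat elliptical galaxies
(see \cite{BT,Me,MS,RSJK}).

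The rigorous theory has dealt with other situations. Spherical isotropic models
that decrease with the energy are orbitally stable (Lemou, M\'ehats and Rapha\"el
\cite{LMR}), and Guo and Lin \cite{GL} gave an instability criterion for spherical
models. For plane-symmetric states, oscillations and scattering have been studied by
Had\v zi\'c, Rein and Straub \cite{HRS} and by Weder \cite{We}. Their perturbations do
not depend on $x$, so they cannot bend the sheet. We know of no proof of the firehose
criterion. The main difficulty is on the stable side. The state \eqref{sheet} is not
a function of the total energy of a star, and the horizontal velocity is not conserved
by perturbations that depend on $x$. Hence the energy--Casimir method does not apply,
and one has to exclude oscillatory growing modes at all frequencies and wavelengths
by other means.

Our objective is to prove this criterion. We assume throughout that
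$\mu:[0,\infty)\to[0,\infty)$ is Lipschitz, that $\mu(0)>0$, and that for some
$\sigma_0,C>0$
\begin{equation}\label{H}
\sigma_0^{-2}\mu(E)\le-\mu'(E)\le Ce^{-E/C}\quad\text{for a.e. }E,
\qquad\text{and}\qquad\sigma\ge\sigma_0 .
\end{equation}
This covers \eqref{iso} and the King profiles $(e^{E_0-E}-1)_+$, with $\sigma_0=1$,
and the polytropes $(E_0-E)_+^n$, $n\ge1$, with $\sigma_0^2=E_0/n$. For isothermal
sheets the condition $\sigma\ge\sigma_0$ reads $\sigma_z\le\sigma_x$.

By rotation invariance we may take the wave vector to be $(k,0)$, $k>0$. Put
\[
\begin{gathered}
\kappa=k\sigma,\qquad q=\frac{\mu(E)}{\sigma^2|\mu'(E)|},\qquad
p(z)=\int|\mu'(E)|\,dw,\\
D=w\partial_z-U'\partial_w,\qquad T=ikv_1+D,\qquad \Lambda=-\partial_z^2+k^2 .
\end{gathered}
\]
Linearizing \eqref{VP} with $F=F_0+e^{ikx_1}|\mu'|M_\sigma g$ and
$\Phi=U+e^{ikx_1}\phi$, we find
\begin{equation}\label{lin}
\partial_tg+Tg=-(ikv_1q+D)\phi,\qquad
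\Lambda\phi=-\int g\,|\mu'|M_\sigma\,dv\,dw .
\end{equation}
We work in the spaces
\[
\cH=L^2(\R^2,|\mu'(E)|\,dz\,dw),\qquad X=L^2(\R^2,M_\sigma dv;\cH),
\]
and write \eqref{lin} as $\partial_tg=\cL g$. The reflection $(z,w)\mapsto(-z,-w)$
splits $X$ into two invariant \emph{parity classes}. The odd class, in which $\phi$ is
odd, consists of the \emph{bending} perturbations. The even class contains the Jeans
perturbations.

\begin{defi}[linear stability and instability]\label{def}
Fix $k>0$ and a parity class. A \emph{growing mode} is an eigenfunction of $\cL$ in
this class whose eigenvalue has positive real part. The sheet is \emph{linearly
stable} in this class if every solution of \eqref{lin} in it satisfies
\[
\sup_{t\ge0}\|g(t)\|_X+\|\phi\|_{L^2(0,\infty;H^1)}\le C\|g(0)\|_X,
\]
with $C$ independent of the solution, and if moreover $\phi(t)\to0$ in $H^1(\R)$ and
$e^{tT}g(t)$ converges in $X$ as $t\to\infty$.
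\end{defi}

The operator $\Omega=-iD$ is self-adjoint on $\cH$ and commutes with $q$. Let
$\Pi:H^1(\R)\to\cH$ be the map that regards $\phi(z)$ as a function of $(z,w)$, and set
\begin{equation}\label{W}
W(x)=\int_0^\infty se^{-s^2/2}\cos(xs)\,ds=1-xe^{-x^2/2}\int_0^xe^{s^2/2}ds .
\end{equation}
Stability is decided by the following quadratic form on $H^1(\R)$:
\begin{equation}\label{Q}
Q(\phi)=\int_\R\big(|\phi'|^2+(k^2-p)|\phi|^2\big)dz
+\big\langle(1-q)W(\Omega/\kappa)\Pi\phi,\Pi\phi\big\rangle_\cH .
\end{equation}

\begin{teo}[\textbf{Energy principle}]\label{T1}
Assume \eqref{H}. Fix $k>0$ and a parity class, and restrict $\cL$ and $Q$ to this parity.
\begin{enumerate}
\item[(i)] The spectrum of $\cL$ in $\{\re\lambda>0\}$ consists of real, semisimple
eigenvalues. Their number, counting multiplicity, is the Morse index of $Q$, which is finite.
\item[(ii)] If $Q(\phi)>0$ for all $\phi\ne0$, then the sheet is linearly stable.
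\end{enumerate}
\end{teo}

\begin{teo}[\textbf{Existence of the firehose threshold}]\label{T2}
For each profile $\mu$ as in \eqref{H} there is $\sigma_*\in[\sigma_0,\infty)$ with
the following properties.
\begin{enumerate}
\item[(i)] If $\sigma>\sigma_*$, there is a growing bending mode for every $k$ in a
nonempty open set.
\item[(ii)] If $\sigma_0\le\sigma<\sigma_*$, the sheet is linearly stable to bending
for every $k>0$.
\end{enumerate}
If $\sigma_*>\sigma_0$, there is no growing bending mode at $\sigma=\sigma_*$.
\end{teo}

\begin{teo}[\textbf{The Toomre--Araki criterion}]\label{T3}
For the isothermal sheet \eqref{iso} we have $3<\sigma_*<4$. Thus an isothermal sheet
with $\sigma_z\le\sigma_x$ has a growing bending mode if and only if
\[
\frac{\sigma_z}{\sigma_x}<\frac1{\sigma_*},\qquad\text{where}\quad
\frac14<\frac1{\sigma_*}<\frac13 .
\]
For each $k>0$ and each parity there is at most one eigenvalue in
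$\{\re\lambda>0\}$, and it is simple.
\end{teo}

\begin{teo}[\textbf{Toomre's dispersion relation}]\label{T4}
Let $\mu$ be as in \eqref{H} and let $0<\eta<1$. There are $\sigma_1\ge\sigma_0$ and
$\kappa_1>0$ such that the following holds for $\sigma\ge\sigma_1$ and
$0<k\sigma\le\kappa_1$.
\begin{enumerate}
\item[(i)] If $k\sigma^2\le(1-\eta)\Sigma/2$, the sheet is linearly stable to bending.
\item[(ii)] If $k\sigma^2\ge(1+\eta)\Sigma/2$, there is exactly one bending eigenvalue
$\lambda$ with positive real part. It is real and simple, and
\[
\big|\lambda^2-(\sigma^2k^2-\tfrac12\Sigma k)\big|\le\eta\,\sigma^2k^2 .
\]
\end{enumerate}
\end{teo}

\begin{obs}
\begin{enumerate}
\item[1)] The restriction to bending in Theorem \ref{T2} is necessary. Since $W\le1$,
we have $Q(e^{-k|z|})\le2k-\sigma^{-2}\int\rho e^{-2k|z|}dz$, which is negative for
small $k$. So Theorem \ref{T1} shows that every sheet is Jeans unstable to long even waves.
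\item[2)] Our results concern the linearized equation. We do not treat
$\sigma<\sigma_0$, and for a general profile we do not exclude $\sigma_*=\sigma_0$.
Theorem \ref{T3} is consistent with Araki's value $0.293$, but does not verify its digits.
\end{enumerate}
\end{obs}

The reduction of \eqref{lin} to an equation for the potential is classical
\cite{FP}. We study the resulting operators $\cA(\lambda)$ by continuation from
$\lambda=\infty$ to $\lambda=0$, and we follow the zero mode produced by translations
with a moving kernel formula. This scheme is due to Lin \cite{L1,L2}; see Guo and Lin
\cite{GL} for galaxies and Angulo \cite{An} for weakly dispersive waves. By itself it
gives sufficient conditions for instability. The converse comes from a sign property.
A star of vertical frequency $\omega$ resonates with the wave at two horizontal
velocities, corresponding to $\pm\omega$. One resonance may feed the wave, but the two
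together always damp it (Lemma \ref{sign}). The threshold and its bounds then rest on a
Hardy inequality along the vertical orbits (Lemma \ref{hardy}).

Section 2 contains the proof of Theorem \ref{T1}. In Section 3 we prove Theorems
\ref{T4} and \ref{T2}, and in Section 4 we prove Theorem \ref{T3}.

\medskip
\noindent\textbf{Notation.} $H^{\pm1}=H^{\pm1}(\R)$. The brackets
$\langle\cdot,\cdot\rangle$ denote the inner product of $\cH$ or the pairing of $H^{-1}$
with $H^1$, and $\|\cdot\|$ is the norm of $\cH$. For $g\in X$ we write
$[g]=\int gM_\sigma\,dv\in\cH$. The Morse index of a form is the largest dimension of a
subspace on which it is negative definite.

\section{The energy principle}

\subsection{Reduction to a family of self-adjoint operators}

The potential $U$ is even and convex, and it grows linearly, with
$U'(\pm\infty)=\pm\Sigma/2$. By \eqref{H}, $\rho$ and $p$ are bounded and decay
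exponentially. Directly from the definitions,
\begin{equation}\label{id}
\rho'=-pU',\qquad\int w^2|\mu'|\,dw=\rho,\qquad
0<q\le\sigma_0^2/\sigma^2\le1,
\end{equation}
the last relation holding almost everywhere for the measure of $\cH$. In particular
$\rho$ is nonincreasing in $|z|$, so that
\begin{equation}\label{conc}
0\le z\rho(z)/U'(z)\le1,\qquad |U'(z)|\ge c\min(|z|,1)\quad\text{for some }c>0.
\end{equation}

The flow $\dot z=w$, $\dot w=-U'(z)$ preserves $E$ and $dz\,dw$. It defines the
unitary groups $e^{tD}$ on $\cH$ and $e^{tT}=e^{itkv_1}e^{tD}$ on $X$. Since
$\|\Pi\phi\|^2=\int p|\phi|^2$, the map $\Pi$ is compact. Its adjoint is
$\Pi^*h=\int h|\mu'|\,dw$, and $\Pi^*\Pi=p$. Also $\Pi$ maps $H^1$ into the domain of
$D$, with $\|D\Pi\phi\|^2=\int\rho|\phi'|^2$; this is clear on $C_c^\infty$ and extends
by density. Thus $B=(ikv_1q+D)\Pi$ is bounded from $H^1$ to $X$, and
\[
\cL g=-Tg+B\Lambda^{-1}\Pi^*[g] .
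\]
Being a bounded perturbation of $-T$, the operator $\cL$ generates a group on $X$.

Let $\gamma(t)=e^{-\kappa^2t^2/2}$. Then $[e^{-itkv_1}]=\gamma$ and
$[ikv_1e^{-itkv_1}]=\kappa^2t\gamma$, so
\[
\cK(t):=\Pi^*[e^{-tT}B]=\gamma(t)\,\Pi^*e^{-it\Omega}(\kappa^2tq+i\Omega)\Pi .
\]
This is a compact operator from $H^1$ to $H^{-1}$, of norm at most $C(1+t)\gamma(t)$.
It is norm continuous in $t$ because $\Pi$ is compact. The reflection $w\mapsto-w$
is unitary on $\cH$, changes $\Omega$ into $-\Omega$, and fixes $q$ and the range of
$\Pi$. Therefore only the part that is even in $\Omega$ contributes:
\begin{equation}\label{K}
\begin{gathered}
\cK(t)=\Pi^*K(t;\Omega,q)\Pi,\\
K(t;\omega,q)=\gamma(t)\big(q\kappa^2t\cos\omega t+\omega\sin\omega t\big).
\end{gathered}
\end{equation}
We define the entire family
\begin{equation}\label{A}
\cA(\lambda)=\Lambda-\int_0^\infty e^{-\lambda t}\cK(t)\,dt:\ H^1\to H^{-1}.
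\end{equation}
These operators are Fredholm of index zero, preserve parity, and are self-adjoint for
real $\lambda$. By the Riemann--Lebesgue lemma, $\cA(\lambda)\to\Lambda$ in norm as
$|\lambda|\to\infty$ with $\re\lambda\ge0$.

Since $K=-\partial_t(\gamma\cos\omega t)-(1-q)\kappa^2t\gamma\cos\omega t$, an
integration by parts gives
\begin{equation}\label{m}
\begin{gathered}
\cA(\lambda)=\Lambda-p+\Pi^*m(\Omega,q)\Pi,\qquad
m(\omega,q)=\int_0^\infty G(t)\cos\omega t\,dt,\\
G(t)=e^{-\lambda t}\gamma(t)\big(\lambda+(1-q)\kappa^2t\big).
\end{gathered}
\end{equation}
In particular $\langle\cA(0)\phi,\phi\rangle=Q(\phi)$.

For $\re\lambda>0$ put $R_\lambda=(\lambda+T)^{-1}$, so that
$\cA(\lambda)=\Lambda-\Pi^*[R_\lambda B]$. Solving the first equation of \eqref{lin} for
$g$ and substituting in the second, we see that $\phi\mapsto-R_\lambda B\phi$ is an
isomorphism of $\ker\cA(\lambda)$ onto $\ker(\lambda-\cL)$. In the same way, when
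$\cA(\lambda)$ is invertible,
\begin{equation}\label{res}
(\lambda-\cL)^{-1}g=R_\lambda g+R_\lambda B\cA(\lambda)^{-1}\Pi^*[R_\lambda g].
\end{equation}
These statements hold in each parity class separately.

\subsection{Absence of oscillatory modes}

\begin{lema}\label{sign}
Let $\phi\in H^1$ with $\Pi\phi\ne0$, and put
$S_\phi(\nu)=\int_0^\infty\sin(\nu t)\langle\cK(t)\phi,\phi\rangle\,dt$.
Then $S_\phi(\nu)>0$ for all $\nu>0$, and for $\re\lambda>0$
\begin{equation}\label{stj}
\langle\cA(\lambda)\phi,\phi\rangle=\langle\Lambda\phi,\phi\rangle
-\frac2\pi\int_0^\infty\frac{\nu S_\phi(\nu)}{\lambda^2+\nu^2}\,d\nu .
\end{equation}
\end{lema}

\begin{proof}
Let $\Gamma(a)=\int_0^\infty\gamma(t)\cos at\,dt
=\sqrt{\pi/2}\,\kappa^{-1}e^{-a^2/2\kappa^2}$. Since $\kappa^2t\gamma=-\gamma'$, we have
$\int_0^\infty\kappa^2t\gamma\sin at\,dt=a\Gamma(a)$. With
$\Gamma_\pm=\Gamma(\nu\pm\omega)$, the sine transform of $K(\cdot\,;\omega,q)$ is therefore
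\begin{align*}
S(\nu;\omega,q)
&=\tfrac q2\big((\nu+\omega)\Gamma_++(\nu-\omega)\Gamma_-\big)
+\tfrac\omega2(\Gamma_--\Gamma_+)\\
&=\tfrac12q\nu(\Gamma_-+\Gamma_+)+\tfrac12(1-q)\,\omega(\Gamma_--\Gamma_+).
\end{align*}
For $\nu>0$ we have $\omega(\Gamma_--\Gamma_+)\ge0$. Hence $S>0$ whenever $0<q\le1$.
Moreover $\int_0^\infty S\,d\nu\le C(1+|\omega|)$.

The kernel $K$ is an odd Schwartz function of $t$, so
$K=\frac2\pi\int_0^\infty S\sin\nu t\,d\nu$ and
\[
\int_0^\infty e^{-\lambda t}K\,dt=\frac2\pi\int_0^\infty\frac{\nu S}{\lambda^2+\nu^2}\,d\nu .
\]
We integrate these relations against the joint spectral measure of $(\Omega,q)$ for the
vector $\Pi\phi$. This measure is nonzero, is carried by $\{0<q\le1\}$, and has a finite
second moment in $\omega$. Fubini's theorem gives both assertions.
\end{proof}

\begin{lema}\label{real}
If $\re\lambda\ge0$ and $\lambda\notin\R$, then $\cA(\lambda)$ is invertible.
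\end{lema}

\begin{proof}
Let $\cA(\lambda)\phi=0$. If $\Pi\phi=0$, then $\Lambda\phi=0$ and $\phi=0$. Suppose
$\Pi\phi\neq0$. If $\re\lambda>0$, then $\im\lambda^2\ne0$, and \eqref{stj} gives
\[
\im\langle\cA(\lambda)\phi,\phi\rangle
=\frac{2\im\lambda^2}\pi\int_0^\infty\frac{\nu S_\phi(\nu)}{|\lambda^2+\nu^2|^2}\,d\nu\ne0 .
\]
If $\lambda=\pm i\nu$ with $\nu>0$, then \eqref{A} gives
$\im\langle\cA(\lambda)\phi,\phi\rangle=\pm S_\phi(\nu)\ne0$. Both cases are
contradictory. So $\cA(\lambda)$ is injective, and hence invertible.
\end{proof}

\subsection{Counting of growing modes and Landau damping}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
All operators are restricted to the given parity.

(i) By Lemma \ref{real} and \eqref{res}, the spectrum of $\cL$ in the open right
half-plane consists of the $\lambda>0$ with $\ker\cA(\lambda)\ne\{0\}$. For
$\lambda\ge0$ consider the operators
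\[
\mathcal C(\lambda)=I-\Lambda^{-1/2}\cA(\lambda)\Lambda^{-1/2}\quad\text{on }L^2(\R).
\]
They are compact and self-adjoint, and they are nonnegative by \eqref{stj}. Their min-max
values $\beta_1(\lambda)\ge\beta_2(\lambda)\ge\dots\ge0$ are continuous on $[0,\infty)$
and tend to $0$ as $\lambda\to\infty$. By \eqref{stj},
\begin{equation}\label{mono}
\frac{d}{d\lambda}\langle\cA(\lambda)\phi,\phi\rangle>0
\qquad\text{for }\lambda>0,\ \Pi\phi\ne0 .
\end{equation}
Suppose $\lambda<\lambda'$ and $\beta_j(\lambda')>0$. Every nonzero $f$ in the span of
the first $j$ eigenvectors of $\mathcal C(\lambda')$ satisfies
$\Pi\Lambda^{-1/2}f\ne0$. So \eqref{mono} and the min-max principle give
$\beta_j(\lambda)>\beta_j(\lambda')$. It follows that $\beta_j(\lambda)=1$ has exactly
one positive solution if $\beta_j(0)>1$, and none otherwise. Therefore
\[
\sum_{\lambda>0}\dim\ker\cA(\lambda)=\#\{j:\beta_j(0)>1\},
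\]
and the right-hand side is the Morse index of $Q$.

Let $\lambda_0>0$ be one of these points. By \eqref{mono}, $\cA'(\lambda_0)$ is positive
definite on $\ker\cA(\lambda_0)$. Since $\cA(\lambda_0)$ is self-adjoint, the Schur
complement of $\cA(\lambda)$ on this kernel equals $\lambda-\lambda_0$ times a positive
definite matrix, up to $O(|\lambda-\lambda_0|^2)$. So $\cA(\lambda)^{-1}$ has a simple
pole at $\lambda_0$. By \eqref{res} the same is true of $(\lambda-\cL)^{-1}$, and
$\lambda_0$ is semisimple.

(ii) We use the Laplace transform, as in the linear theory of Landau damping (see
\cite{MV}). By \eqref{mono}, $\cA(\lambda)$ is positive, hence invertible, for
$\lambda\ge0$. By Lemma \ref{real} and the limit $\cA(\lambda)\to\Lambda$, the inverse
$\cA(\lambda)^{-1}$ is holomorphic and bounded on $\{\re\lambda\ge0\}$.

The marginal of $(1+v_1^2)M_\sigma$ in $v_1$ is bounded. So Plancherel's theorem for
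$\cH$-valued functions gives, for $j=0,1$,
\begin{equation}\label{pl}
\begin{gathered}
\Big\|v_1^j\int e^{iskv_1}\Psi(s)\,ds\Big\|_X\le C\|\Psi\|_{L^2(\R;\cH)},\\
\int\big\|[e^{-itkv_1}g]\big\|^2dt\le C\|g\|_X^2 .
\end{gathered}
\end{equation}
Let $g$ solve \eqref{lin} with $g(0)=g_0$. Duhamel's formula yields
\begin{gather}
e^{tT}g(t)=g_0-\int_0^te^{iskv_1}
\big(ikv_1\,e^{sD}q\Pi\phi(s)+e^{sD}D\Pi\phi(s)\big)\,ds,\label{duh}\\
\Lambda\phi(t)-\int_0^t\cK(t-s)\phi(s)\,ds=r(t):=-\Pi^*[e^{-tT}g_0].\label{vol}
\end{gather}
By \eqref{pl}, $\|r\|_{L^2(0,\infty;H^{-1})}\le C\|g_0\|_X$. For large $\re\lambda$ the
Laplace transforms satisfy $\hat\phi=\cA(\lambda)^{-1}\hat r$. The right-hand side
belongs to the Hardy space of the half-plane $\{\re\lambda>0\}$. The Paley--Wiener theorem
then gives $\|\phi\|_{L^2(0,\infty;H^1)}\le C\|g_0\|_X$.

Now \eqref{pl} shows that the integral in \eqref{duh} is bounded by $C\|g_0\|_X$ and
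converges in $X$ as $t\to\infty$. Finally, $r(t)\to0$ by the Riemann--Lebesgue lemma, and
the convolution of two $L^2$ functions tends to zero. So \eqref{vol} gives $\phi(t)\to0$
in $H^1$.
\end{proof}

\section{The firehose threshold for general sheets}

\subsection{Two auxiliary inequalities}

\begin{lema}\label{Wb}
Let $P(y)=\frac45+8(y-\frac15)^2$. For all real $x\ne0$,
\[
W(x)>-\frac27,\qquad-\frac5{3x^2}<W(x)<\frac1{2x^2},\qquad
1-W(x)>\frac1{P(x^{-2})} .
\]
\end{lema}

\begin{proof}
As $W$ is even, let $x>0$. The function $Y=1-W$ has the expansion
\[
Y(x)=x^2e^{-x^2/2}\sum_{n\ge0}\frac{(x^2/2)^n}{n!\,(2n+1)} .
\]
The first term gives $Y(1)\ge e^{-1/2}>\frac12$. Twenty terms, with a geometric bound
for the tail, give
\begin{gather*}
Y(\sqrt{9/2})=1.2847\ldots<\tfrac97,\qquad
Y(\sqrt{15/2})=1.2193\ldots<\tfrac{11}9,\\
Y(\sqrt5)=1.2814\ldots>\tfrac54 .
\end{gather*}
For a comparison function $b$ put $d=x^{-1}e^{x^2/2}(Y-b)$. By \eqref{W},
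\[
d'=x^{-2}e^{x^2/2}Z,\qquad Z=x^2+(1-x^2)b-xb' .
\]

For $b=9/7$ we get $Z=(9-2x^2)/7$. So $d$ is largest at $x^2=9/2$, where it is negative.

For $b=1+5/(3x^2)$ we get $Z=5/x^2-2/3$. So $d$ is largest at $x^2=15/2$. There $b=11/9$
and $d$ is negative.

For $b=1-1/(2x^2)$ we get $Z=\frac32(1-x^{-2})$. So $d$ is smallest at $x=1$, where it
is positive.

For $b=1/P(y)$, with $y=x^{-2}$ and $u=y-\frac15$, we get
\[
yP^2Z=P(P+y-1)-2y^2P'(y)=u\big(64u^3-24u^2-\tfrac{32}5u-\tfrac{12}{25}\big).
\]
The cubic factor has exactly one positive zero, by Descartes' rule. It is negative for
$u\le0$, because $24u^2+\frac{32}5u+\frac{12}{25}$ has negative discriminant. Thus, as
$x$ increases, $d$ first increases from $d(0^+)=0$, then decreases until $x^2=5$, and then
increases. At $x^2=5$ we have $b=5/4$ and $d>0$. Hence $d>0$ everywhere.
\end{proof}

\begin{lema}\label{hardy}
Let $h\in\cH$ satisfy $h(-z,w)=-h(z,w)$, and suppose that
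\[
I(h):=\iint\frac z{U'(z)}\,|h|^2\,|\mu'|\,dz\,dw<\infty .
\]
Then $h\perp\ker\Omega$, $h$ is in the domain of $\Omega^{-1}$, and
$\|\Omega^{-1}h\|^2\le I(h)$.
\end{lema}

\begin{proof}
Let $\tau$ be the time along the periodic orbits of the vertical motion. Then
$dz\,dw=d\tau\,dE$ and $D=\partial_\tau$. Let $f$ be in the domain of $D$ and odd in $z$.
On almost every orbit, $f$ is an $H^1$ function of $\tau$. It is odd about the two
instants at which $z=0$, so it vanishes there. Between these instants $|z(\tau)|$ is a
positive solution of $-\ddot\zeta-(U'(z)/z)\zeta=0$ that vanishes at both ends. It is
therefore the Dirichlet ground state, with eigenvalue zero. Integrating over the orbits,
we obtain
\[
\|Df\|^2\ge\iint\frac{U'(z)}z\,|f|^2|\mu'|\,dz\,dw .
\]
The reflection $z\mapsto-z$ commutes with $\Omega^2$, so we may take
$f=(\Omega^2+\epsilon)^{-1}h$, $\epsilon>0$. Then $\|Df\|^2\le\langle h,f\rangle$, and the
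Cauchy--Schwarz inequality gives
$\langle h,f\rangle\le I(h)^{1/2}\langle h,f\rangle^{1/2}$. Thus
$\langle(\Omega^2+\epsilon)^{-1}h,h\rangle\le I(h)$. Let $\epsilon\to0$.
\end{proof}

The functions $z$, $w$ and $U'$ belong to $\cH$, and $Dz=w$, $Dw=-U'$. Hence, by \eqref{id},
\begin{equation}\label{mom}
\Omega^2z=U',\qquad\|\Omega^{-1}U'\|^2=\|w\|^2=\Sigma,\qquad
\|\Omega^{-2}U'\|\le\|z\| .
\end{equation}

\subsection{The moving kernel formula}

The function $U'$ generates the vertical translations of the sheet, and
$(-\partial_z^2-p)U'=0$ by \eqref{id}. We now determine how this zero mode moves when $k$,
$\kappa$ and $\lambda$ are small. For odd $\phi$ put
\[
\cN(\phi)=\int p\,\frac z{U'}\,|\phi|^2dz,\qquad
\cN(U')=-\int z\rho'\,dz=\Sigma .
\]
For $\lambda\ge0$ let $e(\lambda)$ be the infimum of
$\langle\cA(\lambda)\phi,\phi\rangle/\cN(\phi)$ over the odd $\phi\in H^1$ with
$\cN(\phi)>0$. If $\cN(\phi)=0$, then $\Pi\phi=0$ and $\cA(\lambda)\phi=\Lambda\phi$. So
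$\cA(\lambda)$ is positive on odd functions if $e(\lambda)>0$, and it has a negative
direction if $e(\lambda)<0$.

\begin{lema}\label{mk}
Let $\varepsilon^2=\lambda^2+\kappa^2$. As $\sigma\to\infty$ and $\varepsilon\to0$,
\begin{equation}\label{mkf}
e(\lambda)=\tfrac12\Sigma k+\lambda^2-\kappa^2+o(k+\varepsilon^2).
\end{equation}
Moreover, for small $\kappa$ the Morse index of $Q$ on odd functions is at most one.
\end{lema}

\begin{proof}
Write an odd $\phi\in H^1$ as $\phi=U'\psi$, with $\psi$ even. Since
$|\phi(z)|^2=o(|z|)$ at the origin, integration by parts gives
\[
\langle(\Lambda-p)\phi,\phi\rangle=J(\psi):=\int U'^2\big(|\psi'|^2+k^2|\psi|^2\big)dz .
\]
By \eqref{conc} and the Cauchy--Schwarz inequality,
\begin{equation}\label{poin}
|\psi(z)-\psi(1)|^2\le C(z+z^{-1})J(\psi)\quad(z>0),\qquad
\cN\big(\phi-\psi(1)U'\big)\le CJ(\psi).
\end{equation}

Next we expand the multiplier $m$ of \eqref{m}. Two integrations by parts give
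\[
\omega^2m=\lambda^2-(1-q)\kappa^2-\int_0^\infty G''(t)\cos\omega t\,dt .
\]
Rescaling $t$ by $\varepsilon$ shows that $\|G''\|_{L^1}\le C\varepsilon^2$ and
$\|G'''\|_{L^1}\le C\varepsilon^3$, with an absolute constant. One more integration by
parts yields
\begin{equation}\label{mexp}
|\omega^2m-(\lambda^2-\kappa^2)|\le\frac{\sigma_0^2}{\sigma^2}\kappa^2
+C\varepsilon^2\min\Big(1,\frac\varepsilon{|\omega|}\Big).
\end{equation}
Put $\mathcal M(\phi)=\langle m(\Omega,q)\Pi\phi,\Pi\phi\rangle$, so that
$\langle\cA(\lambda)\phi,\phi\rangle=J(\psi)+\mathcal M(\phi)$. By \eqref{mexp} and Lemma
\ref{hardy},
\begin{equation}\label{Mb}
|\mathcal M(\phi)|\le C\varepsilon^2\cN(\phi).
\end{equation}
On the hyperplane $\psi(1)=0$, \eqref{poin} and \eqref{Mb} give
$Q(\phi)\ge(C^{-1}-C\kappa^2)\cN(\phi)$. This proves the assertion on the Morse index.

Consider now any sequence of parameters with $\sigma\to\infty$ and $\varepsilon\to0$; then
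also $k\to0$. By \eqref{mexp}, the operators
$\varepsilon^{-2}(\Omega^2m-\lambda^2+\kappa^2)$ are uniformly bounded and tend strongly to
zero on $(\ker\Omega)^\perp$. If odd functions $\phi$ satisfy $\cN(\phi-U')\to0$ along
the sequence, then $\Omega^{-1}\Pi\phi\to\Omega^{-1}U'$ by Lemma \ref{hardy}. So
\eqref{mom} gives
\begin{equation}\label{Mlim}
\mathcal M(\phi)=(\lambda^2-\kappa^2)\Sigma+o(\varepsilon^2).
\end{equation}

For the upper bound in \eqref{mkf}, take $\psi=e^{-k|z|}$. Then $J(\psi)\le\Sigma^2k/2$ and
$\cN(\phi-U')\to0$, and \eqref{Mlim} applies.

For the lower bound, note that $e(\lambda)\ge-C\varepsilon^2$. Choose $\phi$ with
$\cN(\phi)=\Sigma$ and $\psi(1)\ge0$ that attains the infimum up to
$o(k+\varepsilon^2)$. The upper bound and \eqref{Mb} give $J(\psi)\to0$. By \eqref{poin},
$\psi\to1$ pointwise on $(0,\infty)$ and $\cN(\phi-U')\to0$. Thus \eqref{Mlim} applies
again. For each fixed $R>0$,
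\[
J(\psi)\ge2U'(R)^2\int_R^\infty\big(|\psi'|^2+k^2|\psi|^2\big)dz
\ge2U'(R)^2k\,|\psi(R)|^2 .
\]
Passing to the limit and then letting $R\to\infty$, we get
$\liminf J(\psi)/k\ge\Sigma^2/2$. This proves \eqref{mkf}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
In case (i) we have $\kappa^2\le(1-\eta)\Sigma k/2$. By \eqref{mkf},
$e(0)\ge\eta\Sigma k/2-o(k)>0$, and Theorem \ref{T1}(ii) applies.

In case (ii) we have $\Sigma k/2\le\kappa^2/(1+\eta)$. So we may define $\lambda_\pm>0$ by
\[
\lambda_\pm^2=\kappa^2-\tfrac12\Sigma k\pm\tfrac12\eta\kappa^2 .
\]
By \eqref{mkf}, $e(\lambda_\pm)=\pm\frac12\eta\kappa^2+o(\kappa^2)$. In the notation of the
proof of Theorem \ref{T1}, this gives $\beta_1(\lambda_-)>1>\beta_1(\lambda_+)$. Hence
there is a bending eigenvalue in $(\lambda_-,\lambda_+)$. By Lemma \ref{mk} and Theorem
\ref{T1}(i), it is simple and it is the only one in the open right half-plane.
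\end{proof}

\subsection{Monotonicity in the velocity dispersion}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
We use $\kappa$ and $\sigma$ as independent parameters, so that $k=\kappa/\sigma$. Then
$Q=Q_0+\sigma^{-2}Q_1$, where $Q_0$ and $Q_1$ depend only on $\kappa$, and
\[
Q_1(\phi)=\kappa^2\int|\phi|^2dz-\langle W(\Omega/\kappa)h,h\rangle,\qquad
h=(\mu/|\mu'|)^{1/2}\,\Pi\phi .
\]
For odd $\phi$, Lemmas \ref{Wb} and \ref{hardy} and \eqref{conc} give
\[
\langle W(\Omega/\kappa)h,h\rangle\le\frac{\kappa^2}2\|\Omega^{-1}h\|^2
\le\frac{\kappa^2}2\int\frac{z\rho}{U'}|\phi|^2dz\le\frac{\kappa^2}2\int|\phi|^2dz .
\]
So $Q_1(\phi)>0$, and $Q(\phi)$ is strictly decreasing in $\sigma$, for each odd $\phi\ne0$.

Let $\mathcal I$ be the set of $\sigma\ge\sigma_0$ for which $Q(\phi)<0$ for some
$\kappa>0$ and some odd $\phi$. By Theorem \ref{T1}(i), these are exactly the values with a
growing bending mode. The set $\mathcal I$ is relatively open in $[\sigma_0,\infty)$, and
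with each point it contains all larger ones. It is nonempty, by Theorem \ref{T4} with
$k=\Sigma/\sigma^2$ and $\sigma$ large. Put $\sigma_*=\inf\mathcal I$.

Since $Q(\phi)$ is continuous in $\kappa$, we obtain (i). If $\sigma_0\le\sigma<\sigma_*$,
choose $\sigma'\in(\sigma,\sigma_*)$. At $\sigma'$ the form is nonnegative on odd functions
for every $\kappa$. So it is positive at $\sigma$, and Theorem \ref{T1}(ii) gives (ii). The
last assertion follows from the openness of $\mathcal I$.
\end{proof}

\section{Stability and instability of the isothermal sheet}

In this section $\mu$ is given by \eqref{iso}. Then $p=\rho=2\sech^2z$, $U'=2\tanh z$,
$\Sigma=4$ and $q=\sigma^{-2}$. With $\delta=1-\sigma^{-2}$,
\begin{equation}\label{Qiso}
Q(\phi)=\langle(\Lambda-\rho)\phi,\phi\rangle
+\delta\langle W(\Omega/\kappa)\Pi\phi,\Pi\phi\rangle .
\end{equation}

\begin{lema}\label{st}
There is $\sigma>3$ such that $Q$ is positive on odd functions for every $k>0$.
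\end{lema}

\begin{proof}
We use twice the following standard fact. If $V$ is even and bounded, and
$\Lambda\chi=V\chi$ has a positive solution on $(0,\infty)$, then
$\langle\Lambda\phi,\phi\rangle\ge\int V|\phi|^2$ for all odd $\phi\in H^1$. For
$\chi=e^{-f}\tanh z$ one computes
\begin{equation}\label{chi}
\frac{(\Lambda-\rho)\chi}\chi=f''+\frac{2f'}{\sinh z\cosh z}+k^2-f'^2 .
\end{equation}

\emph{Short waves.} For $f=k\log\cosh z$, the right-hand side of \eqref{chi} equals
$(3k+k^2)\sech^2z$. Since $W>-2/7$, we obtain
\begin{equation}\label{s1}
Q(\phi)\ge\Big(3k+k^2-\frac47\delta\Big)\int\sech^2z\,|\phi|^2dz .
\end{equation}

\emph{Long waves.} Take $f=kz\coth z$, and put
\[
b=\frac z{\sinh z\cosh z}=\frac{z\rho}{U'},\qquad
\vartheta=(z\coth z)'=(1-b)\coth z .
\]
Differentiation gives $\vartheta'+2\vartheta/(\sinh z\cosh z)=2b$. So the right-hand side of
\eqref{chi} equals $2kb+k^2(1-\vartheta^2)$. From $z\ge\tanh z$ we get
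$0\le1-b\le\tanh^2z$, whence $\vartheta^2\le1-b$. Therefore
\[
\langle(\Lambda-\rho)\phi,\phi\rangle\ge(2k+k^2)\int b|\phi|^2dz .
\]
By Lemmas \ref{Wb} and \ref{hardy}, the last term of \eqref{Qiso} is at least
$-\frac53\delta\kappa^2\int b|\phi|^2$. Since $\delta\kappa^2=(\sigma^2-1)k^2$,
\begin{equation}\label{s2}
Q(\phi)\ge k^2\Big(\frac2k+1-\frac53(\sigma^2-1)\Big)\int b|\phi|^2dz .
\end{equation}

At $\sigma=3$ and $k=0.161$ both brackets are positive, because
$3k+k^2>0.5089>32/63$ and $2/k+1>13.4>40/3$. They remain positive for $\sigma$ slightly
larger than $3$. Then \eqref{s1} covers $k\ge0.161$ and \eqref{s2} covers $k\le0.161$.
\end{proof}

\begin{lema}\label{un}
For $\sigma=4$ and $k=1/9$, the form $Q$ is negative on some odd function.
\end{lema}

\begin{proof}
Here $\delta=15/16$ and $\kappa=4/9$. Put $\Theta=1-\delta W(\Omega/\kappa)$, which
satisfies $\Theta\ge1/16$. Then
$Q(\phi)=\langle\Lambda\phi,\phi\rangle-\langle\Theta\Pi\phi,\Pi\phi\rangle$. We test with
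the odd function $\phi=\Lambda^{-1}(\rho U')=-\Lambda^{-1}\rho'$, and set
\[
a=\langle\Lambda\phi,\phi\rangle=\langle\Pi\phi,U'\rangle>0 .
\]
By the Cauchy--Schwarz inequality,
$a^2\le\langle\Theta\Pi\phi,\Pi\phi\rangle\langle\Theta^{-1}U',U'\rangle$. So it is enough
to prove that $\langle\Theta^{-1}U',U'\rangle<a$.

The kernel of $\Lambda^{-1}$ is $e^{-k|z-z'|}/2k$, and therefore
\[
a=\int\rho^2dz-\frac k2\iint\rho(z)\rho(z')e^{-k|z-z'|}dz\,dz' .
\]
Elementary integrations give
\[
\int\rho^2=\|U'\|^2=\frac{16}3,\qquad \|z\|^2=\int z^2\rho=\frac{\pi^2}3,
\]
while the integrals of $1$, $|z-z'|$ and $|z-z'|^2$ against $\rho(z)\rho(z')$ are $16$,
$16$ and $8\pi^2/3$. Using $e^{-s}\le1-s+s^2/2$, we find
\begin{equation}\label{alow}
\frac{3a}{16}\ge1-\frac{3k}2\Big(1-k+\frac{\pi^2k^2}{12}\Big)=0.8501\ldots
\end{equation}

Let $\mathbb E$ denote the mean with respect to the spectral measure of $\Omega$ for the
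unit vector $U'/\|U'\|$. This measure has no atom at $\omega=0$. For
$y=\kappa^2/\omega^2$, \eqref{mom} gives
\[
\mathbb E\,y=\frac34\kappa^2=\frac4{27},\qquad
\mathbb E\,y^2\le\frac{\pi^2}{16}\kappa^4=\frac{16\pi^2}{6561}.
\]
Hence the polynomial $P$ of Lemma \ref{Wb} satisfies
\[
\mathbb E\,P(y)\le\frac45+8\Big(\frac{16\pi^2}{6561}-\frac8{135}+\frac1{25}\Big)
=0.8384\ldots<\frac{21}{25}.
\]
By the same lemma,
\[
\frac1{1-\delta W(\omega/\kappa)}=\frac{16}{1+15(1-W(\omega/\kappa))}
\le\frac{16P(y)}{P(y)+15}.
\]
The function $s\mapsto16s/(s+15)$ is increasing and concave on $(0,\infty)$. Jensen's
inequality gives
\[
\frac3{16}\langle\Theta^{-1}U',U'\rangle\le\frac{16\cdot21/25}{21/25+15}
=\frac{28}{33}=0.8484\ldots
\]
Comparison with \eqref{alow} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
Lemma \ref{st} gives $\sigma_*>3$. By Lemma \ref{un}, the open set $\mathcal I$ contains
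$4$, so $\sigma_*<4$. The criterion now follows from Theorem \ref{T2}.

Since $W>-2/7$, formula \eqref{Qiso} shows that
\[
Q(\phi)\ge\int\Big(|\phi'|^2-\frac{18}7\sech^2z\,|\phi|^2\Big)dz .
\]
We have $18/7=\ell(\ell+1)$ with $1<\ell<2$. For such $\ell$, the P\"oschl--Teller operator
$-\partial_z^2-\ell(\ell+1)\sech^2z$ has exactly two negative eigenvalues, $-\ell^2$ and
$-(\ell-1)^2$. Their eigenfunctions are even and odd, respectively. So the Morse index of
$Q$ is at most one in each parity, and Theorem \ref{T1}(i) gives the last assertion.
\end{proof}

\end{document}
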